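\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Isp}{I_{\mathrm{sp}}}
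\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Splitting fields for iquantum groups]{Absolute simplicity and splitting fields for integrable modules over $\mathrm{i}$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the field of definition of every simple integrable module over an iquantum group of finite type whose parameters specialize at $q=1$. All Schur indices are equal to one. The Galois group acts on simple modules through sign automorphisms, which are read off from the rank one subdiagrams of types AI$_1$ and BII. This gives a closed formula for the splitting field. In particular, we prove the conjecture of Kolb and Meereboer that, for normalized parameters, simple integrable modules over $\Q(q)$ are absolutely simple. Their specialization theorem therefore holds in every finite type.
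\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A quantum symmetric pair $(\U,\Ui)$, as constructed by Letzter \cite{Le99} (see also \cite{Ko14}), deforms a symmetric pair $(\g,\fk)$. The iquantum group $\Ui$ is a coideal subalgebra of the quantum group $\U$, and it depends on parameters $c_i,s_i$. Finite-dimensional simple $\U$-modules over $\Q(q)$ are absolutely simple because they have highest weight lines. The generators of $\Ui$ are not adapted to a Cartan subalgebra of $\fk$, so this argument is not directly available for $\Ui$. In fact the conclusion depends on the parameters.

The issue matters for specialization at $q=1$. Letzter \cite[\S7]{Le00} stated that specialization matches suitable simple $\Ui$-modules with simple $\fk$-modules. Kolb and Meereboer \cite{KM26} observed that this requires absolute simplicity. They rebuilt the theory for the integrable modules of Watanabe \cite{Wa25}, and obtained the correspondence \cite[Theorems H and I]{KM26} conditionally on the following statement.

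\begin{conjecture}[{\cite[Conjecture F]{KM26}}]\label{conj}
Let $\Ui$ be an iquantum group of finite type over $\Q(q)$ with normalized parameters. Then every simple integrable $\Ui$-module is absolutely simple.
\end{conjecture}

The normalization is Assumption 7.10 of \cite{KM26}. We take it in the form in which it is described in \cite[\S1]{KM26}, and use only the following properties; the notation is explained in Section~\ref{sec:prelim}.
\begin{enumerate}
\item[(P1)] The parameters are specializable.
\item[(P2)] $\Ui$ is stable under the anti-involution $\varrho$ of \cite{BW18}.
\item[(P3)] For $i\in I_1$, the eigenvalues of $B_i$ on finite-dimensional $\U$-modules lie in $\Q(q)$.
\item[(P4)] Over $\Q$, the simple $\fk$-submodules of finite-dimensional $\g$-modules are absolutely simple.
\end{enumerate}
Conjecture~\ref{conj} is verified in \cite[Theorem G]{KM26} for types AI, AII, DII and quasi-split AIII/IV, where constructions of Verma modules are known.

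\subsection{The goal of this paper}

We prove Conjecture~\ref{conj} for all finite types. It follows from a description of the Galois action on simple modules which assumes (P1) alone, and which therefore decides absolute simplicity for every specializable choice of parameters.

Let $\K\subset\C$ be a subfield, let $\F=\K(q)$, and let $\E$ be an algebraic closure of $\C((q-1))$. We work with a simply connected root datum and specializable parameters in $\F$. By an \emph{integrable} $\Ui$-module we mean a $\Ui$-submodule of a finite-dimensional $\U$-module. For normalized parameters this gives the same simple modules and homomorphisms as Watanabe's definition \cite[Theorems C and D]{KM26}.

Let $G$ be the simply connected complex group with Lie algebra $\g$, and let $K\subset G$ be the connected subgroup with Lie algebra $\fk$. Over $\E$, the simple integrable modules $V(\mu)$ are indexed by $\mu\in\Irr K$; see Proposition~\ref{prop:lift}.

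\subsection{Rank one discriminants}

Let $(I=I_\bullet\sqcup I_\circ,\tau)$ be the Satake diagram. We call $i\in I_\circ$ a \emph{spin node} if $\tau i=i$ and the component of $I_\bullet\cup\{i\}$ containing $i$ is the Satake diagram of $(\so_{2n+1},\so_{2n})$ for some $n\ge1$. The set of spin nodes is denoted by $\Isp$. To each $i\in\Isp$ we attach $d_i\in\F^\times$ as follows.

\medskip
$\boxed{\text{(i) Type AI}_1\ (n=1)}$:
\begin{equation}\label{eq:d1}
d_i=4q_ic_i+(q_i-q_i^{-1})^2s_i^2.
\end{equation}

$\boxed{\text{(ii) Type BII}\ (n\ge2)}$: with $v=q_j$ for the short node $j$ of the component,
\begin{equation}\label{eq:d2}
d_i=(-1)^{n-1}v^{3-2n}c_i.
\end{equation}

For $\ep\in\{\pm1\}^{\Isp}$, choose an element $t_\ep$ of the standard maximal torus of $G$ with $\alpha_i(t_\ep)=\ep_i$ for $i\in\Isp$ and $\alpha_i(t_\ep)=1$ otherwise. Conjugation by $t_\ep$ preserves $K$, and so it permutes $\Irr K$. For $\sigma\in\Aut(\E/\F)$ put
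\[
\ep(\sigma)_i=\sigma(\sqrt{d_i})/\sqrt{d_i}.
\]

\subsection{The Galois action and the splitting field}

\begin{alphatheorem}[Theorems~\ref{thm:galois} and \ref{thm:schur}]\label{A}
For $\sigma\in\Aut(\E/\F)$ and $\mu\in\Irr K$, we have
\[
V(\mu)^\sigma\cong V(t_{\ep(\sigma)}\mu).
\]
The simple integrable $\Ui$-modules over $\F$ correspond to the orbits of this action, and their endomorphism algebras are subfields of $\F(\sqrt{d_i}\mid i\in\Isp)$.
\end{alphatheorem}

Let $X$ and $Q$ be the weight and root lattices, and let $\theta$ be the involution of $X$ given by the Satake diagram. For $\beta=\sum m_i\alpha_i\in Q$, write $d^\beta=\prod_{i\in\Isp}d_i^{m_i}$.

\begin{alphatheorem}[Theorem~\ref{thm:split}]\label{B}
The smallest extension of $\F$ over which all simple integrable $\Ui$-modules are absolutely simple is
\[
\F_{\mathrm{spl}}=\F\big(\sqrt{d^\beta}\ \big|\ \beta\in Q\cap(1-\theta)X\big).
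\]
\end{alphatheorem}

For simple $\g$ this field has degree $1$, $2$ or $4$ over $\F$, and it is listed in Section~\ref{sec:table}.

\begin{alphatheorem}[Theorem~\ref{thm:conj}]\label{C}
Let $\F=\Q(q)$ and assume \textup{(P1)--(P4)}. Then every simple integrable $\Ui$-module is absolutely simple. Thus Conjecture~\ref{conj} holds.
\end{alphatheorem}

Theorems H and I of \cite{KM26} are now unconditional. That is, a simple integrable module specializes to a simple $\fk$-module which does not depend on the embedding into a $\U$-module, and specialization is an isomorphism of Grothendieck groups.

\subsection{A rigidity theorem}

Galois conjugation commutes with tensoring by $\U$-modules and with restriction to Satake subdiagrams. We call a system of permutations of classical simple modules with these properties a \emph{symmetry} (Definition~\ref{def:sym}). The main step is to classify symmetries.

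\begin{alphatheorem}[Theorem~\ref{thm:rigid}]\label{D}
The map $\ep\mapsto t_\ep$ is an isomorphism from $\{\pm1\}^{\Isp}$ onto the group of symmetries.
\end{alphatheorem}

The proof needs no highest weight theory for $\Ui$ and does not run through the list of symmetric pairs. The spin nodes arise because a root $\beta$ whose coroot pairs evenly with all roots must be a short root in type $B_n$.

Several ingredients have precedents. Benson and Curtis \cite{BC72} proved rationality results for Hecke algebras by comparison with parabolic subalgebras, and our induction on subdiagrams follows that idea. Proposition~\ref{prop:weyl} is a module analogue of the reconstruction of a reductive group from its representation semiring; cf.\ \cite{KLV14}. Section~\ref{sec:lift} is a Tits deformation argument based on Letzter's quantum Cartan--Helgason theorem. For related comparisons with the classical limit, see \cite{Le00,DNTY,KM26}.

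\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. The modules $V(\mu)$ are constructed in Section~\ref{sec:lift}, and the discriminants are computed in Section~\ref{sec:rankone}. Theorem~\ref{D} is proved in Section~\ref{sec:sym}, and Theorems~\ref{A}--\ref{C} in Section~\ref{sec:galois}. Section~\ref{sec:table} contains the table of splitting fields.

\section{Preliminaries}\label{sec:prelim}

In this section, we set up iquantum groups, their Levi subalgebras and their classical limits.

\subsection{Quantum groups and iquantum groups}

Fix a simply connected root datum $(Y,X,\dots)$ of finite type $(I,\cdot)$, with simple roots $\alpha_i$ and simple coroots $h_i$. Let $\U$ be the associated quantum group over $\F$, with generators $E_i,F_i,K_h$ and the coproduct of \cite{Lu93}. Set $q_i=q^{i\cdot i/2}$ and $K_i=K_{h_i}^{i\cdot i/2}$. We write $T_w$ for Lusztig's symmetry $T''_{w,+1}$, both on $\U$ and on modules. The anti-involution $\varrho$ is given by
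\[
\varrho(E_i)=q_i^{-1}F_iK_i,\qquad \varrho(F_i)=q_i^{-1}E_iK_i^{-1},\qquad \varrho(K_h)=K_h.
\]

Let $(I=I_\bullet\sqcup I_\circ,\tau)$ be a Satake diagram, let $w_\bullet$ be the longest element for $I_\bullet$, and put $\theta=-w_\bullet\tau$ on $X$ and $Y$. Let $I_1$ be the set of $\tau$-fixed white nodes with no black neighbor. The iquantum group $\Ui$ is generated by $E_j,F_j$ $(j\in I_\bullet)$, $K_h$ $(h\in Y^\theta)$ and
\[
B_i=F_i+c_iT_{w_\bullet}(E_{\tau i})K_i^{-1}+s_iK_i^{-1}\qquad(i\in I_\circ).
\]
The parameters $c_i\in\F^\times$ and $s_i\in\F$ obey the usual constraints \cite{Le99,Ko14,BW18}:
\begin{itemize}
\item $c_i=c_{\tau i}$ if $\langle h_i,w_\bullet\alpha_{\tau i}\rangle=0$;
\item $s_i=0$ unless $i\in I_1$ and $\langle h_j,\alpha_i\rangle$ is even for all $j\in I_1$.
\end{itemize}
Since $\Delta(\Ui)\subset\Ui\otimes\U$, a $\Ui$-module can be tensored on the right with a $\U$-module.

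A \emph{subdiagram} is a $\tau$-stable set $J$ with $I_\bullet\subset J\subset I$. Omitting the generators indexed by $I\setminus J$, and keeping all the $K_h$, we obtain a quantum symmetric pair $(\U_J,\Ui_J)$. All $\U_J$-modules below are finite-dimensional $X$-weight modules.

\begin{lemma}\label{lem:intersect}
We have $\Ui\cap\U_J=\Ui_J$.
\end{lemma}

\begin{proof}
Put $B_j=F_j$ for $j\in I_\bullet$, and choose a basis of $\U^-$ consisting of monomials $F_{\mathbf j}$. By \cite[Proposition 6.2]{Ko14}, the corresponding monomials $B_{\mathbf j}$ form a basis of $\Ui$ over the subalgebra generated by $E_j$ $(j\in I_\bullet)$ and $K_h$ $(h\in Y^\theta)$. In the filtration by degree in the $F_i$, the leading term of $B_{\mathbf j}$ is $F_{\mathbf j}$. So the words $\mathbf j$ of top degree in an element of $\Ui\cap\U_J$ have all their letters in $J$. Subtract these terms and induct on the degree.
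\end{proof}

\subsection{Specialization}

Let $\A\subset\F$ be the local ring at $q=1$. Let $\g$ be the complex Lie algebra of the root datum, with Cartan subalgebra $\h$ and Chevalley generators $e_i,f_i$. The parameters are \emph{specializable} if $c_i\in\A^\times$, $s_i\in\A$, and $\theta$ extends to an involution of $\g$ which fixes $e_j,f_j$ for $j\in I_\bullet$ and sends $f_i$, for $i\in I_\circ$, to the value of $c_iT_{w_\bullet}(E_{\tau i})$ at $q=1$. We assume this throughout.

For a subdiagram $J$, let $G_J\subset G$ be the standard Levi subgroup and $\g_J$ its Lie algebra. Put $\fk_J=\g_J^\theta$ and $K_J=(G_J^\theta)^\circ$. The Lie algebra $\fk_J$ is generated by $\h^\theta$, the $e_j,f_j$ for $j\in I_\bullet$, and the $f_i+\theta(f_i)$ for $i\in J\cap I_\circ$; see \cite[\S2]{Ko14}. The group $K=K_I$ equals $G^\theta$, by Steinberg's connectedness theorem \cite{St68}.

Every $\U_J$-module $M$ has an $\A$-lattice $M_\A$ which is graded by weights and stable under the $E_i,F_i$ for $i\in J$. Setting $q=1$ gives a $G_J$-module $\ov M=M_\A\otimes_\A\C$ with the same character, and every rational finite-dimensional $G_J$-module arises in this way. On $\ov M$, the element $B_i$ acts as $f_i+\theta(f_i)+s_i(1)$, and $(K_h-1)/(q-1)$ acts as $h$.

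We quote Letzter's quantum Cartan--Helgason theorem in the following form.

\begin{theorem}[{\cite[\S4]{Le00}, \cite[\S3]{Le03}; see also \cite[Proposition A]{KM26}}]\label{thm:CH}
For every $\U_J$-module $M$, we have $\dim_\F\Hom_{\Ui_J}(\F,M)=\dim_\C\Hom_{K_J}(\C,\ov M)$.
\end{theorem}

Letzter treats semisimple $\g$. For a Levi subalgebra and a simple module $M$, there is one further condition, and it is the same on both sides: the highest weight must vanish on the $\theta$-fixed part of the center.

By the coideal property, $\Hom_{\Ui_J}(M,N)\cong\Hom_{\Ui_J}(\F,N\otimes M^*)$ for the appropriate dual $M^*$. Hence for all $\U_J$-modules $M,N$,
\begin{equation}\label{eq:hom}
\dim_\F\Hom_{\Ui_J}(M,N)=\dim_\C\Hom_{K_J}(\ov M,\ov N).
\end{equation}

\subsection{Two facts on symmetric subgroups}

The following are standard; see \cite{KR71} and \cite[Chapter VI]{Kn02}.
\begin{enumerate}
\item[(F1)] The centralizer in $G_J$ of a maximal torus $S$ of $K_J$ is a maximal torus $T$ of $G_J$. In particular, a generic real cocharacter of $S$ defines a $\theta$-stable positive system for $T$.
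\item[(F2)] The centralizer in $\g_J$ of a semisimple element of $\g_J^{-\theta}$ is $K_J$-conjugate to $\g_{J'}$ for a subdiagram $J'\subset J$.
\end{enumerate}
For (F2), one conjugates the element into the Cartan subspace $\h^{-\theta}$ and then applies the restricted Weyl group, which is represented in $K_J$.

\section{Simple modules over an algebraically closed field}\label{sec:lift}

In this section, we lift simple $K_J$-modules to $\Ui_J$-modules, compatibly with tensor products and restriction. We write $M_\E=M\otimes_\F\E$.

\begin{proposition}\label{prop:lift}
There are pairwise nonisomorphic simple $\Ui_J$-modules $V_J(\mu)$ over $\E$, indexed by $\mu\in\Irr K_J$, with the following properties.
\begin{enumerate}
\item $\dim V_J(\mu)=\dim\mu$, and $V_J(1)$ is the trivial module.
\item For every $\U_J$-module $M$, we have $V_J(\mu)\otimes M_\E\cong\bigoplus_\nu V_J(\nu)^{\oplus[\mu\otimes\ov M:\nu]}$.
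\item For $J'\subset J$, the restriction of $V_J(\mu)$ to $\Ui_{J'}$ is $\bigoplus_\nu V_{J'}(\nu)^{\oplus[\mu|_{K_{J'}}:\nu]}$.
\end{enumerate}
In particular, every $\U_J$-module is semisimple over $\Ui_J$, and the $V_J(\mu)$ are exactly the simple summands of the modules $M_\E$.
\end{proposition}

\begin{proof}
Put $\widehat\A=\C[[q-1]]$ and $\widehat M=M_\A\otimes_\A\widehat\A$. Call an $\widehat\A$-linear map equivariant if it commutes with $\Ui_J$ after inverting $q-1$. Let $\mathcal L_J$ be the category of images of equivariant idempotents on the lattices $\widehat M$, with equivariant maps as morphisms. For $P\in\mathcal L_J$, the reduction $\ov P=P/(q-1)P$ is a $K_J$-module.

The equivariant maps form a saturated submodule of $\Hom_{\widehat\A}(P,P')$. So the natural map
\begin{equation}\label{eq:red}
\Hom_{\mathcal L_J}(P,P')\otimes_{\widehat\A}\C\longrightarrow\Hom_{K_J}(\ov P,\ov{P'})
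\end{equation}
is injective. By \eqref{eq:hom} it is bijective for $P=\widehat M$ and $P'=\widehat N$. It is therefore bijective for their direct summands.

By Nakayama's lemma, an object of $\mathcal L_J$ is then determined up to isomorphism by its reduction. Every $\mu\in\Irr K_J$ is a summand of some $\ov M$, because $\C[G_J]\to\C[K_J]$ is onto. Idempotents lift over the complete ring $\widehat\A$, so there is an object $P(\mu)\in\mathcal L_J$ with reduction $\mu$. Set $V_J(\mu)=P(\mu)\otimes_{\widehat\A}\E$.

The generators of $\Ui_J$ and the elements $(K_h-1)/(q-1)$, for $h\in Y^\theta$, preserve $P(\mu)$. By Burnside's theorem their reductions generate $\End_\C(\mu)$. By Nakayama's lemma they generate $\End_{\widehat\A}P(\mu)$. Hence $V_J(\mu)$ is simple. These modules are pairwise nonisomorphic by \eqref{eq:red}, and (1) is clear.

If $e$ is an equivariant idempotent of $\widehat N$, then $e\otimes1$ is an equivariant idempotent of $\widehat N\otimes\widehat M$, by the coideal property. Thus $\mathcal L_J$ is stable under $-\otimes\widehat M$. It is also stable under direct sums, and restriction maps it to $\mathcal L_{J'}$. So (2) and (3) can be checked on reductions, where they are true by definition. The last assertion follows from (2) with $\mu=1$, since semisimplicity descends from $\E$ to $\F$.
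\end{proof}

We abbreviate $V(\mu)=V_I(\mu)$.

\section{Spin modules in rank one}\label{sec:rankone}

In this section, we fix a spin node $i$ and put $J=I_\bullet\cup\{i\}$. We compute the endomorphism algebra of the spin module.

Label the component of $i$ in $J$ by $1,\dots,n$, so that $i=1$, $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $j<n$, and $\alpha_n=\epsilon_n$. Let $\mathcal S_i$ be the simple $\U_J$-module whose highest weight is the fundamental weight at the node $n$. It is minuscule. It has a weight basis indexed by sign sequences $(\pm,\dots,\pm)$, in which every nonzero matrix entry of $E_j$ and $F_j$ is $1$. The $K_J$-module $\ov{\mathcal S}_i$ is the sum of two nonisomorphic half-spin modules $\mathcal S_i^+$ and $\mathcal S_i^-$. For $n=1$ these are one-dimensional.

\begin{proposition}\label{prop:rankone}
With $d_i$ as in \eqref{eq:d1}--\eqref{eq:d2}, the following hold.
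\begin{enumerate}
\item $\End_{\Ui_J}(\mathcal S_i)\cong\F[x]/(x^2-d_i)$.
\item Conjugation by $t_\ep$ exchanges $\mathcal S_i^+$ and $\mathcal S_i^-$ if and only if $\ep_i=-1$.
\item If $n\ge2$ and $\varrho(\Ui)=\Ui$, then $d_i=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The endomorphism algebra has dimension $2$ by \eqref{eq:hom}. There are two cases.

\smallskip
$\boxed{\text{(i) }n=1}$. In the basis $(+),(-)$, the matrix of $B_i$ is
\[
\begin{pmatrix}q_i^{-1}s_i&q_ic_i\\1&q_is_i\end{pmatrix}.
\]
Its commutant is two-dimensional and is generated by the matrix itself. Its characteristic polynomial has discriminant $d_i$, which is nonzero because $d_i(1)=4c_i(1)$.

\smallskip
$\boxed{\text{(ii) }n\ge2}$. As a module for the black nodes, $\mathcal S_i=\F^2\otimes\mathcal S'$, where $\F^2$ records the first sign and $\mathcal S'$ is the spin module of type $B_{n-1}$. So an endomorphism is a $2\times2$ matrix acting on $\F^2$. Put
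\[
a_\pm=(\pm,+,+,\dots,+),\qquad b_\pm=(\pm,-,+,\dots,+).
\]
The element $T_{w_\bullet}(E_1)$ has weight $\epsilon_1+\epsilon_2$. Therefore
\[
B_1b_+=a_-,\qquad B_1b_-=c_1T_{w_\bullet}(E_1)b_-.
\]

On a basis vector of weight $\lambda$, the operator $T_j$ acts as $-q_jF_j$, $1$ or $E_j$, according as $\langle h_j,\lambda\rangle$ is $1$, $0$ or $-1$; see \cite[5.2.2]{Lu93}. Hence $T_{w_\bullet}$ sends this vector to the basis vector of weight $w_\bullet\lambda$, multiplied by $\prod_\alpha(-q_\alpha)$. The product runs over the positive black roots $\alpha$ with $\langle\alpha^\vee,\lambda\rangle=1$, and $q_\alpha$ is $v$ for short roots and $v^2$ for long roots.

For $m=(-,+,-,\dots,-)$ these roots are $\epsilon_2$ and the $n-2$ roots $\epsilon_2-\epsilon_j$ with $j\ge3$. For $E_1m=(+,-,\dots,-)$ there are none. Thus
\[
T_{w_\bullet}(m)=(-1)^{n-1}v^{2n-3}b_-,\qquad T_{w_\bullet}(E_1m)=a_+.
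\]
Since $T_{w_\bullet}(E_1m)=T_{w_\bullet}(E_1)T_{w_\bullet}(m)$, we get $B_1b_-=d_ia_+$. So every endomorphism commutes with
\[
x=\begin{pmatrix}0&d_i\\1&0\end{pmatrix}.
\]
By the dimension count, the endomorphism algebra is $\F[x]$.

\smallskip
(2) In both cases, $\mathcal S_i^\pm$ are the eigenspaces of an invertible $2\times2$ matrix with zero diagonal acting on the first sign. Up to a scalar, $t_\ep$ acts on the first sign by $\operatorname{diag}(1,\ep_i)$. It therefore conjugates that matrix to $\ep_i$ times itself.

\smallskip
(3) By Lemma~\ref{lem:intersect}, $\varrho$ preserves $\Ui_J$. In our basis of $\mathcal S_i$, the matrix of $\varrho(u)$ is the transpose of the matrix of $u$, as one checks on generators of $\U_J$. So $\F[x]$ is stable under transposition. This forces $d_i^2=1$.
\end{proof}

\section{Symmetries of representation rings}\label{sec:sym}

In this section, we prove Theorem~\ref{D}. All groups are over $\C$, and $R(H)$ denotes the representation ring of $H$.

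\subsection{Symmetries and their signs}

\begin{definition}\label{def:sym}
A \emph{symmetry} is a family $\gamma=(\gamma_J)$, indexed by the subdiagrams, of permutations $\gamma_J$ of $\Irr K_J$ whose linear extensions to $R(K_J)$ satisfy the following conditions.
\begin{enumerate}
\item[(S1)] $\gamma_J$ preserves dimensions, and $\gamma_J(1)=1$.
\item[(S2)] $\gamma_J$ is $R(G_J)$-linear.
\item[(S3)] For $J'\subset J$, restriction $R(K_J)\to R(K_{J'})$ intertwines $\gamma_J$ and $\gamma_{J'}$.
\end{enumerate}
\end{definition}

Symmetries form a group. We do not assume that $\gamma_J$ is multiplicative, since $\Ui$-modules cannot be tensored with each other.

Let $i\in\Isp$ and $J=I_\bullet\cup\{i\}$. By (S1) and (S2), $\gamma_J$ fixes $\mathcal S_i^++\mathcal S_i^-$. Put $\sgn_i(\gamma)=-1$ if it exchanges the two summands, and $\sgn_i(\gamma)=1$ otherwise. This defines a homomorphism $\sgn$ from the group of symmetries to $\{\pm1\}^{\Isp}$.

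We have $(\theta\alpha_j)(t_\ep)=\alpha_j(t_\ep)$ for all $j\in I$, so $\Ad t_\ep$ commutes with $\theta$. Since $t_\ep$ lies in every $G_J$, conjugation by $t_\ep$ is a symmetry. Proposition~\ref{prop:rankone}(2) gives
\begin{equation}\label{eq:sgn}
\sgn(t_\ep)=\ep.
\end{equation}

\subsection{The equal rank case}

Let $H$ be a connected reductive group with maximal torus $T$, root system $\Phi$ and Weyl group $W$. Let $L\subset H$ be a connected reductive subgroup with a maximal torus $S\subset T$ which contains the images of all coroots of $H$. Then $W$ acts faithfully on $\Lambda=X^*(S)$, and the image of $R(H)$ in $\Z[\Lambda]$ is $\Z[\Lambda]^W$. The roots of $L$ form a subsystem $\Phi_L\subset\Phi$, with Weyl group $W_L\subset W$. Fix a positive system $\Phi_L^+$, and index the irreducible characters $\chi_\mu$ of $L$ by dominant weights.

\begin{proposition}\label{prop:weyl}
Let $\gamma$ be an $R(H)$-linear automorphism of $R(L)$ which permutes the irreducible characters, preserves their dimensions and fixes $1$. Then there is $u\in W$ such that $u\Phi_L^+=\Phi_L^+$ and $\gamma(\chi_\mu)=\chi_{u\mu}$ for all dominant $\mu$.
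\end{proposition}

\begin{proof}
Write $\gamma(\chi_\mu)=\chi_{\gamma\mu}$, and fix a $W$-invariant Euclidean norm on $\Lambda\otimes\mathbb R$.

We first show that $\gamma\mu\in W\mu$. Let $M$ be a simple $H$-module having $\mu$ as an extremal $S$-weight. For $\alpha\in\Phi_L^+$ the weight $\mu+\alpha$ is longer than $\mu$, so it does not occur in $M$. Hence $\chi_\mu$ occurs in $M$. Since $\gamma$ fixes the class of $M$, the character $\chi_{\gamma\mu}$ occurs too, and so $|\gamma\mu|\le|\mu|$. The same argument for $\gamma^{-1}$ gives equality. The weights of $M$ of maximal length form the orbit $W\mu$, and the claim follows.

The dominant weights are Zariski dense in $\Lambda\otimes\C$, and $W$ is finite. So there is $u\in W$ for which the set
\[
\Lambda_u=\{\mu\text{ dominant}\mid\gamma\mu=u\mu\}
\]
is Zariski dense. As $\gamma$ preserves dimensions, $u$ preserves the Weyl dimension polynomial
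\[
\prod_{\alpha\in\Phi_L^+}\Big(1+\frac{\langle\alpha^\vee,\mu\rangle}{\langle\alpha^\vee,\rho_L\rangle}\Big).
\]
By unique factorization, $u$ permutes the positive coroots of $L$ up to positive scalars. Since $u$ preserves the reduced system $\Phi$, we obtain $u\Phi_L^+=\Phi_L^+$. Thus $u$ acts on $R(L)$, and $u\chi_\mu=\chi_{u\mu}$.

It remains to show that $\gamma=u$. By the Weyl character formula, the map
\[
\Ind\colon\Z[\Lambda]\to R(L),\qquad f\mapsto\sum_{y\in W_L}y\Big(f\prod_{\alpha\in\Phi_L^+}(1-e^{-\alpha})^{-1}\Big)
\]
is $R(L)$-linear and sends $e^\mu$ to $\chi_\mu$ for dominant $\mu$. Hence $\phi=(\gamma-u)\circ\Ind$ is a $\Z[\Lambda]^W$-linear endomorphism of $\Z[\Lambda]$. It kills $e^\mu$ for $\mu\in\Lambda_u$.

Let $\mathcal F$ be the fraction field of $\Z[\Lambda]$. Then $\phi$ extends to an $\mathcal F^W$-linear endomorphism of $\mathcal F$. By Galois theory, $\End_{\mathcal F^W}\mathcal F=\bigoplus_{w\in W}\mathcal Fw$. After clearing denominators we get elements $p\ne0$ and $p_w$ of $\Z[\Lambda]$ such that
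\[
p\,\phi(e^\mu)=\sum_{w\in W}p_we^{w\mu}\qquad(\mu\in\Lambda).
\]
Suppose that some $p_w$ is nonzero. The right side can vanish only if the supports of two summands meet, that is, only if $w\mu-w'\mu$ lies in a fixed finite set for some $w\ne w'$. This confines $\Lambda_u$ to finitely many proper affine subspaces, contrary to its density. So $\phi=0$, and $\gamma=u$.
\end{proof}

\subsection{Reduction to rank one}

\begin{theorem}\label{thm:rigid}
Every symmetry $\gamma$ is conjugation by $t_{\sgn(\gamma)}$.
\end{theorem}

\begin{proof}
By \eqref{eq:sgn}, we may assume that $\sgn(\gamma)=1$. We prove that $\gamma_J=1$ by induction on $|J|$.

Let $z\in\g_J^{-\theta}$ be semisimple and not central in $\g_J$. By (F2), a connected subgroup of $K_J$ which centralizes $z$ is $K_J$-conjugate into $K_{J'}$ for some $J'\subsetneq J$. So (S3) and the induction hypothesis give the following.

\medskip
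$\boxed{\text{Claim }(\star)}$. For $f\in R(K_J)$, the characters $f$ and $\gamma_J(f)$ agree on every connected subgroup of $K_J$ which centralizes such an element $z$.
\medskip

Let $S\subset T$ be as in (F1). Then $\operatorname{Lie}T=\operatorname{Lie}S\oplus\mathfrak a$, where $\mathfrak a\subset\g_J^{-\theta}$. If $\mathfrak a$ is not central in $\g_J$, then $(\star)$ applies to $S$, and $\gamma_J=1$.

Assume now that $\mathfrak a$ is central. Then $\theta$ fixes every root and coroot of $(G_J,T)$. It acts on the root space of $\alpha\in\Phi$ by a sign $\eta(\alpha)$, and $\eta$ extends to a character of the root lattice. The roots of $L=K_J$ are those with $\eta(\alpha)=1$. Proposition~\ref{prop:weyl} applies to $L\subset G_J$, and it shows that $\gamma_J$ is induced by some $u\in W$ with $u\Phi_L^+=\Phi_L^+$. Suppose that $u\ne1$. Then $u\notin W_L$, and in particular $\Phi_L\ne\Phi$.

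Let $\beta$ be any root with $\eta(\beta)=-1$. For root vectors $e_{\pm\beta}$, the element $e_\beta+e_{-\beta}\in\g_J^{-\theta}$ is semisimple and not central. It is centralized by the subtorus $S_\beta=(\ker\beta|_S)^\circ$. Characters of $L$ separate $W_L$-orbits in $S$, so $(\star)$ gives $u^{-1}s\in W_Ls$ for all $s\in S_\beta$. As $S_\beta$ is irreducible, there is a single $y\in W_L$ such that $uy$ fixes $S_\beta$ pointwise. Thus $uy$ is either $1$ or the reflection $r_\beta$. Since $u\notin W_L$, we conclude that
\begin{equation}\label{eq:coset}
r_\beta\in uW_L\qquad\text{for every root $\beta$ with $\eta(\beta)=-1$}.
\end{equation}

In particular $r_\beta$ preserves $\Phi_L$, and hence it preserves $\eta$. On the other hand,
\[
\eta(r_\beta\alpha)=(-1)^{\langle\beta^\vee,\alpha\rangle}\eta(\alpha).
\]
So $\langle\beta^\vee,\alpha\rangle$ is even for all $\alpha\in\Phi$. In a simple system containing $\beta$, every neighbor $\alpha$ of $\beta$ therefore has $\langle\beta^\vee,\alpha\rangle=-2$. This means that $\beta$ is a short root in a component of type $B_n$, where $n=1$ is allowed.

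By \eqref{eq:coset}, the factor of $u$ in any other component lies in $W_L$. It preserves $\Phi_L^+$, so it is trivial. Thus the component of $\beta$ is the only one on which $u$ is nontrivial, and it does not depend on $\beta$. It follows that $\theta$ is trivial on all other simple factors of $\g_J$. In the component of $\beta$, we have $\eta=1$ on the long roots, and so $\eta=-1$ on all the short roots. This is the pair $(\so_{2n+1},\so_{2n})$.

Hence $J=I_\bullet\cup\{i\}$ for a spin node $i$. The reflection $r_\beta$ changes one sign in the weights of $\ov{\mathcal S}_i$, so $u$ exchanges $\mathcal S_i^+$ and $\mathcal S_i^-$. This contradicts $\sgn_i(\gamma)=1$. Therefore $u=1$.
\end{proof}

Together with \eqref{eq:sgn}, this proves Theorem~\ref{D}.

\section{Fields of definition}\label{sec:galois}

In this section, we apply Theorem~\ref{thm:rigid} to Galois conjugation and then descend from $\E$ to $\F$.

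\subsection{The Galois action}

Let $\sigma\in\Aut(\E/\F)$, and let $V$ be a $\Ui_J$-module over $\E$. The module $V^\sigma$ is obtained by applying $\sigma$ to the entries of the matrices which represent the elements of $\Ui_J$.

\begin{theorem}\label{thm:galois}
We have $V(\mu)^\sigma\cong V(t_{\ep(\sigma)}\mu)$ for all $\mu\in\Irr K$.
\end{theorem}

\begin{proof}
For a $\U_J$-module $M$ we have $M_\E^\sigma\cong M_\E$. So $\sigma$ permutes the modules $V_J(\mu)$, and we write $V_J(\mu)^\sigma\cong V_J(\gamma_J\mu)$. Conjugation by $\sigma$ preserves dimensions and the trivial module. It commutes with restriction, and it commutes with $-\otimes M_\E$ because the coproduct is defined over $\F$. By Proposition~\ref{prop:lift}, $\gamma=(\gamma_J)$ is a symmetry.

By Proposition~\ref{prop:rankone}(1), the two simple summands of $(\mathcal S_i)_\E$ are the eigenspaces of an endomorphism defined over $\F$, with eigenvalues $\pm\sqrt{d_i}$. Hence $\sgn_i(\gamma)=\ep(\sigma)_i$. Now apply Theorem~\ref{thm:rigid}.
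\end{proof}

\subsection{Schur indices}

We use the following classical highest weight argument.

\begin{lemma}\label{lem:one}
Every $\mu\in\Irr K$ occurs with multiplicity one in some simple $G$-module.
\end{lemma}

\begin{proof}
Let $S\subset T$ be as in (F1) for $J=I$, and let $\nu$ be an extremal $S$-weight of $\mu$. Using the Killing form, regard $\nu$ as a real cocharacter of $S$, and let $\xi$ be a generic real cocharacter of $S$ close to it. Then $\xi$ defines a $\theta$-stable positive system for $G$ and a compatible one for $K$. Every positive root is nonnegative on $\nu$, and $\nu$ is the highest weight of $\mu$.

The simple coroots form a basis of $X_*(T)$ which is permuted by $\theta$. So their $\theta$-orbit sums form a basis of $X_*(S)$, and $\nu$ takes nonnegative integer values on this basis. Assign each such value to one coroot in the orbit, and assign $0$ to the other coroot if there is one. This defines a dominant weight $\lambda$ of $T$ with $\lambda|_S=\nu$.

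In the simple $G$-module of highest weight $\lambda$, all other weights are smaller on $\xi$. So its $S$-weight space of weight $\nu$ is a line, spanned by a highest weight vector for $K$.
\end{proof}

Let $\F(\mu)$ be the fixed field of $\{\sigma\in\Aut(\E/\F)\mid t_{\ep(\sigma)}\mu=\mu\}$. It is a subfield of $\F(\sqrt{d_i}\mid i\in\Isp)$.

\begin{theorem}\label{thm:schur}
Let $V$ be a simple integrable $\Ui$-module over $\F$. Then $V_\E\cong\bigoplus_{\mu\in O}V(\mu)$ for a single $\Aut(\E/\F)$-orbit $O\subset\Irr K$, and $\End_{\Ui}(V)\cong\F(\mu)$ for $\mu\in O$. The assignment $V\mapsto O$ is a bijection from isomorphism classes to orbits.
\end{theorem}

\begin{proof}
Let $Z$ be the center of the division algebra $\End_{\Ui}(V)$, and let $m$ be its index. By Wedderburn theory,
\[
V_\E\cong\bigoplus_{\iota\colon Z\to\E}V_\iota^{\oplus m},
\]
where $\iota$ runs over the $\F$-embeddings, the $V_\iota$ are simple and pairwise nonisomorphic, and $V_\iota^\sigma\cong V_{\sigma\iota}$. Nonisomorphic simple modules over $\F$ have no common constituent over $\E$. With Proposition~\ref{prop:lift}, this gives the bijection.

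Let $V_\iota=V(\mu)$. The multiplicity of $V(\mu)$ in $M_\E$ is divisible by $m$ for every $\U$-module $M$. By Lemma~\ref{lem:one} and Proposition~\ref{prop:lift}(2), it equals $1$ for some $M$. Thus $m=1$ and $\End_{\Ui}(V)=Z$. Finally, the stabilizer of $V_\iota$ is $\Aut(\E/\iota Z)$, so $\iota Z=\F(\mu)$ by Theorem~\ref{thm:galois}.
\end{proof}

\subsection{The splitting field}

\begin{lemma}\label{lem:inner}
Conjugation by $t=t_\ep$ acts trivially on $\Irr K$ if and only if $\beta(t)=1$ for all $\beta\in Q\cap(1-\theta)X$.
\end{lemma}

\begin{proof}
Write $Z(G)$ for the center of $G$. We first show that the centralizer of $K$ lies in $K\,Z(G)$. Let $z$ centralize $K$. With $S\subset T$ as in (F1), we have $z\in T$. If $\alpha$ is a root of $T$ with $\theta\alpha\ne\alpha$, then $z$ fixes $e_\alpha+\theta e_\alpha\in\fk$, so $\alpha(z)=(\theta\alpha)(z)=1$. Hence the image of $z$ in $T/Z(G)$ is fixed by $\theta$. Now $\theta$ permutes a set of simple roots, which is a basis of the character lattice of $T/Z(G)$. So the fixed subgroup of this torus is connected, and it equals the image of $S$. Thus $z\in S\,Z(G)$.

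An automorphism of a connected reductive group fixes all irreducible characters if and only if it is inner. So $t$ acts trivially on $\Irr K$ if and only if $t\in K\,Z(G)$.

The element $y=\theta(t)^{-1}t$ is central, because $\Ad t$ commutes with $\theta$. Since $K=G^\theta$, we have $t\in K\,Z(G)$ if and only if $y$ lies in the subgroup $\{\theta(z)^{-1}z\mid z\in Z(G)\}$. The character group of $Z(G)$ is $X/Q$. The annihilator of this subgroup consists of the classes of those $\lambda\in X$ with $\lambda-\theta\lambda\in Q$. As $\lambda(y)=(\lambda-\theta\lambda)(t)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:split}
Let $\F\subset\F'\subset\E$. All simple integrable $\Ui$-modules over $\F'$ are absolutely simple if and only if $\F'$ contains $\sqrt{d^\beta}$ for every $\beta\in Q\cap(1-\theta)X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:schur}, the first condition holds if and only if $\F'$ contains all the fields $\F(\mu)$. Their compositum is the fixed field of the group of those $\sigma$ for which $t_{\ep(\sigma)}$ acts trivially on $\Irr K$. We have
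\[
\beta(t_{\ep(\sigma)})=\sigma(\sqrt{d^\beta})/\sqrt{d^\beta}\qquad(\beta\in Q).
\]
By Lemma~\ref{lem:inner}, the compositum is $\F_{\mathrm{spl}}$.
\end{proof}

\subsection{Absolute simplicity over $\Q(q)$}

\begin{theorem}\label{thm:conj}
Let $\F=\Q(q)$ and assume \textup{(P1)--(P4)}. Then $\End_{\Ui}(V)=\Q(q)$ for every simple integrable $\Ui$-module $V$.
\end{theorem}

\begin{proof}
Let $i$ be a spin node. If it has type AI$_1$, then $i\in I_1$, and $\mathcal S_i$ occurs in the restriction of the $i$th fundamental $\U$-module. By (P3), the discriminant $d_i$ of $B_i$ on $\mathcal S_i$ is a square in $\Q(q)$. If $i$ has type BII, then $d_i=\pm1$ by (P2) and Proposition~\ref{prop:rankone}(3). So by Theorem~\ref{thm:schur}, the algebra $D=\End_{\Ui}(V)$ is either $\Q(q)$ or $\Q(\sqrt{-1})(q)$.

Let $M$ be a $\U$-module containing $V$. By (P4), the rational module $M_\A/(q-1)M_\A$ is a direct sum of absolutely simple $\fk$-modules. The reduction map \eqref{eq:red} is also bijective with $\Q[[q-1]]$ in place of $\C[[q-1]]$, for the same reason. Lifting idempotents as in Proposition~\ref{prop:lift}, we see that $M\otimes_\F\Q((q-1))$ is a direct sum of absolutely simple modules. Hence $D\otimes_\F\Q((q-1))$ is a product of copies of $\Q((q-1))$, and $D$ embeds in $\Q((q-1))$. This field does not contain $\sqrt{-1}$. Therefore $D=\Q(q)$.
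\end{proof}

\begin{example}
Condition (P2) cannot be dropped. Take type BII with $n\ge2$ and $c_1=(-1)^{n-1}$. Then $I_1$ is empty and $d_1=q^{3-2n}$. This is a square in $\Q[[q-1]]$ but not in $\Q(q)$. So the spin module is simple over $\Q(q)$, with endomorphism field $\Q(q^{1/2})$, while its specialization is the sum of the two half-spin modules over $\Q$.
\end{example}

\section{Table of splitting fields}\label{sec:table}

In this section, $\g$ is simple and the nodes carry the Bourbaki labels. For a spin node $i$, the coefficient of $\alpha_i$ in $\lambda-\theta\lambda$ is twice its coefficient in $\lambda$. So in Theorem~\ref{thm:split} it suffices to take one $\lambda$ from each $\theta$-fixed class of $X/Q$. Reading off the coefficients of the fundamental weights, we find that $\F_{\mathrm{spl}}$ is generated by the square roots of the elements in the last column below. In type DIII, the node $n$ is taken to be white.

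\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Type & $(\g,\fk)$ & Discriminants\\
\hline
AI & $(\mathfrak{sl}_{2m},\so_{2m})$ & $d_1d_3\cdots d_{2m-1}$\\
AIII & $(\mathfrak{sl}_{2m},\mathfrak s(\mathfrak{gl}_m\oplus\mathfrak{gl}_m))$ & $d_m$\\
BI, BII & $(\so_{2n+1},\so_p\oplus\so_{2n+1-p})$, $1\le p\le n$ & $\prod_{i\le p,\ i\text{ odd}}d_i$\\
CI & $(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$ & $d_n$\\
CII & $(\mathfrak{sp}_{4m},\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2m})$ & $d_{2m}$\\
DI & $(\so_{2n},\so_p\oplus\so_{2n-p})$, $p<n$, $p$ even & $d_1d_3\cdots d_{p-1}$\\
DI & $(\so_{2n},\so_n\oplus\so_n)$, $n$ odd & $d_{n-1}d_n$\\
DI & $(\so_{2n},\so_n\oplus\so_n)$, $n$ even & $d_{n-1}d_n,\ \ d_1d_3\cdots d_{n-1}$\\
DIII & $(\so_{2n},\mathfrak{gl}_n)$, $n$ even & $d_n$\\
EV & $(\mathfrak e_7,\mathfrak{sl}_8)$ & $d_2d_5d_7$\\
EVII & $(\mathfrak e_7,\mathfrak e_6\oplus\C)$ & $d_7$\\
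\hline
\end{tabular}
\end{center}

For every other symmetric pair with $\g$ simple, we have $\F_{\mathrm{spl}}=\F$ for all specializable parameters.

\end{document}
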